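# The theta function of a parabolic orbit solves a linear differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš, Mardešić, Radunović and Resman showed that the theta function of one orbit of a parabolic germ continues to the universal cover of $\mathbb C\setminus2\pi i\mathbb Z$, and that it determines the Fatou coordinate and the analytic invariants. Their proof rests on Écalle's resurgence theory. We give a short elementary proof, valid for every multiplicity and every iterative residue. A telescoping sum shows that the theta function comes from a solution of a linear differential equation, in a Banach space, whose only poles are at $2\pi i\mathbb Z$.

## 1. Introduction

Let
$$f(x)=x+ax^{k+1}+\cdots,\qquad a\ne0,\ k\ge1,$$
be a holomorphic germ, and let $x_n=f^n(x_0)\neq0$ be an orbit tending to $0$. Put $t(x)=-1/(akx^k)$ and $t_n=t(x_n)$. For $\sigma=\pm1$, the germ
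$$\Delta_\sigma:=t\circ f^{\sigma}-t=\sigma+O(x)\tag{1}$$
is holomorphic at $0$. Hence $t_n\sim n$, and the *dynamic theta function*
$$\Theta(s)=\sum_{n\ge0}e^{-st_n}$$
is holomorphic for $\operatorname{Re}s>0$.

Let $\psi$ be the Fatou coordinate on the attracting petal containing the orbit, normalized by $\psi(x_0)=0$. Let $H$ be the Hankel contour that runs from $-\infty$ to $-1$ along the lower edge of the negative axis, counterclockwise round the unit circle, and back along the upper edge.

**Theorem 1.**

(a) *$\Theta$ continues analytically to the universal cover $X$ of $\mathbb C\setminus2\pi i\mathbb Z$. For each $\delta\in(0,1)$ there is a constant $c$ such that every branch of $\Theta$ on either of the sectors $\{\pm\operatorname{Re}s\ge\delta|s|,\ |s|\ge1\}$ is $O(e^{c|s|})$. In particular, $\Theta$ grows at most exponentially along every non-vertical ray of $X$.*

(b) *For $x$ in the petal with $\operatorname{Re}t(x)$ large enough,*
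$$\psi(x)=\frac1{2\pi i}\int_H\frac{\Theta(s)}{s}\,e^{s\,t(x)}\,ds-\frac12 .$$

The identity $\psi=\psi\circ f^n-n$ then gives $\psi$ on the whole petal.

This is the main theorem, Theorem A, of [KMRR], with one correction: the term $-\frac12$ is missing from the arXiv version of that paper. The term is necessary. If $t_n=t_0+n$, then $\Theta(s)=e^{-st_0}/(1-e^{-s})$, and the residue of $\Theta(s)e^{st}/s$ at $0$ is $t-t_0+\frac12$.

Theorem B of [KMRR] says that the Birkhoff–Écalle–Voronin invariants can be read from the leading coefficients of the singularities of $\Theta$. We prove this too, with explicit formulas, as Theorem 2 in Section 4.

### Previous proofs

The paper [KMRR] gives one proof and sketches a second. I know of no others. Both use hyperfunctions to express the jumps of $\Theta$ as Borel transforms. To continue these jumps, both invoke two substantial results:

1. Écalle's theorem [É] that the formal Fatou coordinate, or its inverse, is resurgent, with exponential bounds on all sheets.
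2. The stability of resurgent series under substitution into a convergent series [MS, Theorem 6.32], which requires control of iterated convolutions along arbitrary paths.

The simplest proof of the first result that I know is due to Dudko and Sauzin [DS1]. It treats $k=1$, by estimating a series of iterated integral operators in the Borel plane. Their sequel [DS2] treats the invariants, again for $k=1$.

### What is new

The new ingredient is the differential equation (4) below. Its coefficients are obtained by inverting one triangular $k\times k$ matrix. Theorem 1(a) then follows from the existence theorem for linear differential equations and Gronwall's inequality. This argument is all of Section 2. It replaces both results above, and it does not use Fatou coordinates.

For the remaining statements we use Laplace inversion, the Abel–Plana formula, and the classical construction of Fatou coordinates by iteration, which is reproved in the appendix. No divergent series, convolution or hyperfunction appears, and $f$ need not be normalized.

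Several ideas are borrowed. Finding a differential equation by reducing modulo telescoping terms is the principle behind Picard–Fuchs equations and creative telescoping [Z]. Using $f^{-1}$ for the left half-plane comes from [DS1]. The Abel–Plana formula packages a residue computation made in [KMRR]. The comparison of consecutive sheets in Section 4 is also proposed there, and the link between singularities and transition maps is Écalle's.

## 2. Proof of Theorem 1(a)

Fix $\delta\in(0,1)$. Choose a disc $\mathbb D$ centred at $0$ so small that, for $\sigma=\pm1$, the germs $f^\sigma$ and $\Delta_\sigma$ are holomorphic and bounded on $\mathbb D$, and
$$|\Delta_\sigma-\sigma|\le\delta/2\quad\text{on }\mathbb D.\tag{2}$$
Deleting finitely many points of the orbit changes $\Theta$ by an entire function of exponential type. So in this section we may renumber the orbit and assume that $x_n\in\mathbb D$ for $n\ge-1$, and that $f^\sigma(x_n)=x_{n+\sigma}$ for $n\ge0$.

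Let $B$ be the Banach space of bounded holomorphic functions on $\mathbb D$, and let $\Pi\subset B$ be the space of polynomials of degree less than $k$. Every $g\in B$ can be written as
$$g=Jg+\frac{Kg}{t},$$
where $Jg\in\Pi$ is its Taylor polynomial and $Kg=t\,(g-Jg)\in B$. The operators $J$ and $K$ are bounded.

For $\operatorname{Re}s>0$, define an element $Y(s)$ of the dual space $B^*$ by
$$Y(s)g=-\sum_{n\ge0}\frac{g(x_n)}{t_n}\,e^{-st_n}.$$
The series converges in norm, locally uniformly in $s$. Thus $Y$ is holomorphic, and
$$Y'(s)g=\sum_{n\ge0}g(x_n)e^{-st_n},\qquad \Theta(s)=Y'(s)1.$$

**Two identities.** Fix $\sigma=\pm1$ and define
$$T_s:\Pi\to B,\qquad T_sp=e^{-s\Delta_\sigma}\cdot(p\circ f^\sigma).$$
This operator is an entire function of $s$. Since $p$ is a polynomial, $f^\sigma$ need not map $\mathbb D$ into itself. We have $(T_sp)(x_n)e^{-st_n}=p(x_{n+\sigma})e^{-st_{n+\sigma}}$. Therefore, for $p\in\Pi$ and $h\in B$,
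$$Y'(s)(p-T_sp)=\sigma\,p(y)\,e^{-s\,t(y)},\qquad Y'(s)(h/t)=-Y(s)h,\tag{3}$$
where $y=x_0$ if $\sigma=1$ and $y=x_{-1}$ if $\sigma=-1$. The first identity is a telescoping sum, and the second is the definition of $Y$.

**The differential equation.** By (1), $T_sx^l=e^{-\sigma s}x^l+O(x^{l+1})$. So the endomorphism $I-JT_s$ of $\Pi$ is triangular, with all diagonal entries equal to $1-e^{-\sigma s}$. Hence the bounded operators
$$V_s=(I-JT_s)^{-1}J:B\to\Pi,\qquad Q_s=K(I+T_sV_s):B\to B$$
are holomorphic in $s\in\mathbb C\setminus2\pi i\mathbb Z$.

Given $g\in B$, put $p=V_sg$. Then $J(g+T_sp)=p$, and so
$$g=(p-T_sp)+\frac{Q_sg}{t}.$$
Applying $Y'(s)$ and using (3), we obtain
$$\boxed{\,Y'(s)g=-Y(s)Q_sg+\sigma\,e^{-s\,t(y)}\,(V_sg)(y)\,}\qquad(g\in B).\tag{4}$$

**Continuation.** Equation (4) is an inhomogeneous linear differential equation for $Y(s)\in B^*$. Its coefficients are holomorphic in norm on $\mathbb C\setminus2\pi i\mathbb Z$. By Picard iteration, it has a unique solution with any given initial value on any disc in this domain. So $Y$, and with it $\Theta=Y'1$, continues to $X$. By the identity theorem, the continuation satisfies (4) for both values of $\sigma$.

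**Growth.** On the sector $\sigma\operatorname{Re}s\ge\delta|s|$, use equation (4) with the same $\sigma$. There (2) gives $\operatorname{Re}(s\Delta_\sigma)\ge\delta|s|/2$ on $\mathbb D$, so $\|T_s\|\to0$ as $s\to\infty$. Hence $V_s$ and $Q_s$ are uniformly bounded on the part $|s|\ge s_0$ of the sector, for some $s_0$. On that part, every branch of $Y$ satisfies
$$\|Y'(s)\|\le M\|Y(s)\|+Me^{M|s|},$$
with $M>0$ independent of the branch. Apply Gronwall's inequality along radii, starting from the compact arc $|s|=s_0$. It shows that $Y$ is $O(e^{2M|s|})$. The same bound follows for $Y'$ and for $\Theta$. ∎

## 3. Proof of Theorem 1(b)

### Fatou coordinates

We now use $t$ as a variable on the Riemann surface of the logarithm. Since $t_n\sim n$ and $x_{n+1}/x_n\to1$, we can choose the branch of $x(t)=(-akt)^{-1/k}$ so that $x_n=x(t_n)$ for large $n$, with $\arg t_n\to0$. The germ $f$ becomes $F(t)=t+\Delta_1(x(t))$. For $j\in\mathbb Z$, put
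$$S_0=\{R+u:\ u\ne0,\ |\arg u|<3\pi/4\},\qquad S_j=e^{i\pi j}S_0.$$

The following facts are classical; see [IY, §21] or the appendix. There are a function
$$P(t)=t+\sum_{l=1}^{k-1}c_l\,t^{l/k}-\frac\rho k\log t+c_0$$
and, for $R$ large, injective holomorphic functions $\psi_j$ on $S_j$ with these properties.

* **(F1)** $\psi_j\circ F=\psi_j+1$ wherever both sides are defined, and $\psi_j=P+O(|t|^{-1/k})$.
* **(F2)** The inverse $\varphi=\psi_0^{-1}$ is defined on a right half-plane, and $\varphi(z)=z+o(z)$ there.
* **(F3)** For $m\in\mathbb Z$ and $\varepsilon=\pm1$, far out on the ray $\arg t=2\pi m+\varepsilon\pi/2$,
$$\psi_{2m+\varepsilon}-\psi_{2m}=\sum_{\omega\in2\pi i\varepsilon\mathbb Z_{>0}}A_{m,\omega}\,e^{\omega\psi_{2m}}.$$
The right side is a convergent power series in $e^{2\pi i\varepsilon\psi_{2m}}$.

The number $\rho$ is the iterative residue. The constant $c_0$ is free, and we choose it so that $\psi_0(t_n)=n$ for large $n$. Then $\psi(x(t))=\psi_0(t)$.

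### Laplace transforms

Put $b=2R$.

**Lemma.** *Let $h$ be holomorphic on $S_0$, with $h(t)=O(e^{\eta|t|})$ for every $\eta>0$. For $\operatorname{Re}s>0$, let $Lh(s)=\int_b^{\infty}h(t)e^{-st}dt$.*

(i) *$Lh$ continues to $|\arg s|<7\pi/6$, and $e^{bs}Lh(s)\to0$ uniformly as $s\to\infty$ with $|\arg s|\le\pi$.*

(ii) *On the half-plane $\varepsilon\operatorname{Im}s<0$, where $\varepsilon=\pm1$, the function $Lh$ differs from $\int_{\varepsilon ib}^{\varepsilon i\infty}h(t)e^{-st}dt$ by an entire function.*

(iii) *For $\operatorname{Re}t>b$, we have $h(t)=\frac1{2\pi i}\int_HLh(s)e^{st}ds$.*

*Proof.* For $|\theta|\le2\pi/3$, integration along the ray $b+e^{i\theta}\mathbb R_{\ge0}$ defines a holomorphic function on $|\arg s+\theta|<\pi/2$. By Cauchy's theorem these functions glue together. For $|\arg s|\le\pi$, the choice $\theta=-\frac23\arg s$ gives
$$|e^{bs}Lh(s)|\le\int_0^\infty|h(b+ue^{i\theta})|\,e^{-u|s|/2}du=O(1/|s|)\qquad(s\to\infty).$$
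This proves (i).

For (ii), replace the ray with $\theta=\varepsilon\pi/2$ by the segment $[b,\varepsilon ib]$ followed by the vertical ray from $\varepsilon ib$. The segment contributes an entire function.

For real $t>b$, statement (iii) is the Laplace inversion formula, with the vertical line bent into $H$. This deformation is allowed by (i) and Jordan's lemma. Both sides of (iii) are holomorphic for $\operatorname{Re}t>b$, so it holds there too. ∎

### The Hankel formula

The Abel–Plana formula [O, Ch. 8, §3] states that
$$\sum_{n\ge N}g(n)=\int_N^\infty g(z)\,dz+\frac{g(N)}2+i\int_0^\infty\frac{g(N+iv)-g(N-iv)}{e^{2\pi v}-1}\,dv .$$
It holds if $g$ is holomorphic on a neighbourhood of $\operatorname{Re}z\ge N$ and $g(u+iv)=O(e^{-\alpha u+\gamma|v|})$ on that half-plane, for some $\alpha>0$ and $\gamma<2\pi$.

By (F2), the formula applies to $g=e^{-s\varphi}$ for real $s>0$ and a fixed large $N$. We have $g(n)=e^{-st_n}$ for $n\ge N$. Integration by parts, the substitution $t=\varphi(z)$ and Cauchy's theorem give
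$$\int_N^\infty e^{-s\varphi(z)}dz=-Ne^{-st_N}+s\int_{t_N}^b\psi_0(t)e^{-st}dt+s\,L\psi_0(s).$$
Therefore
$$\Theta(s)=s\,L\psi_0(s)+E(s),\tag{5}$$
where
$$E(s)=\sum_{n<N}e^{-st_n}+\Big(\frac12-N\Big)e^{-st_N}+s\int_{t_N}^b\psi_0(t)e^{-st}dt+i\int_0^\infty\frac{e^{-s\varphi(N+iv)}-e^{-s\varphi(N-iv)}}{e^{2\pi v}-1}\,dv .$$
Since $\varphi(N\pm iv)=\pm iv+o(v)$, the function $E$ is holomorphic on the whole strip $|\operatorname{Im}s|<2\pi$. Setting $s=0$ gives $E(0)=\frac12$.

By analytic continuation, (5) holds along $H$. Multiply it by $e^{st}/(2\pi is)$ and integrate over $H$. For $\operatorname{Re}t$ large, the integrals converge by Theorem 1(a) and part (i) of the Lemma. The first term on the right gives $\psi_0(t)$, by part (iii). In the second term the two edges of $H$ cancel, and the circle gives $E(0)=\frac12$. ∎

## 4. The analytic invariants

The *Birkhoff–Écalle–Voronin invariants* of $f$ are the transition maps between the Fatou coordinates of consecutive sectors $S_0,\dots,S_{2k}$, up to a common conjugation by a translation [É, V]. Equivalently, they are the corresponding coefficients $A_{m,\omega}$ in (F3), up to $A_{m,\omega}\mapsto e^{\omega C}A_{m,\omega}$. We take each transition from the attracting to the repelling petal. The convention of [KMRR] replaces half of these maps by their inverses, which carry the same information.

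The formal data are visible in the orbit directly. The relation $t_n\sim n$ determines $k$ and $a$. The relation $P(t_n)=n+o(1)$ then determines the coefficients of $P$, one after another.

Let $\Theta_m$ be the branch of $\Theta$ on $\operatorname{Re}s>0$ obtained after $m$ clockwise turns along the unit circle.

**Theorem 2.** *Let $m\in\mathbb Z$ and $\omega\in2\pi i\mathbb Z\setminus\{0\}$, and let $\varepsilon$ be the sign of $\operatorname{Im}\omega$. For $\operatorname{Re}s>0$, put*
$$U(s)=\frac{\Theta_m(s)-\Theta_{m+\varepsilon}(s)}s,\qquad G_\omega(s)=\int_b^\infty e^{\omega\psi_{2m}(e^{2\pi im}\tau)-s\tau}\,d\tau .$$

(a) *The function $U-A_{m,\omega}G_\omega$ extends holomorphically to the strip $|\operatorname{Im}(s-\omega)|<2\pi$.*

(b) *Let $\Gamma_\omega$ be the path $s=\omega+e^{i\theta}$, $-\pi\le\theta\le\pi$, and continue $U$ along it from $\theta=0$. The coefficient of the singularity in (a) is*
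$$A_{m,\omega}=\lim_{\tau\to+\infty}\frac{e^{-\omega P(e^{2\pi im}\tau)}}{2\pi i}\int_{\Gamma_\omega}U(s)\,e^{s\tau}ds .$$

(c) *Suppose that $f$ is prenormalized, as in [KMRR, §3.3], so that $c_1=\dots=c_{k-1}=0$. Put $\beta=\omega\rho/k$. For any integer $q\ge0$ with $q+1>\operatorname{Re}\beta$,*
$$\lim_{u\downarrow0}\,(-1)^q\,u^{q+1-\beta}\,U^{(q)}(\omega+u)=\Gamma(q+1-\beta)\,e^{\omega c_0-2\pi im\beta}\,A_{m,\omega}.$$

So the singularities of the $k+1$ branches $\Theta_0,\dots,\Theta_k$ give all the invariants. Part (c) identifies each invariant with a leading coefficient, up to an explicit nonzero factor. The derivatives serve to remove the regular part. Part (b) needs no normalization of $f$.

*Proof.* **Step 1: turning round the origin.** Let $\Lambda_j(s)=\int\psi_j(t)e^{-st}dt$, taken along $e^{i\pi j}[b,\infty)$. Apply the Lemma after rotating $S_j$ onto $S_0$. By part (i), $\Lambda_j$ is holomorphic on $\mathbb C\setminus\mathbb R_{\le0}$ for $j$ even, and on $\mathbb C\setminus\mathbb R_{\ge0}$ for $j$ odd.

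Let $\ell_j=e^{i\pi(j+1/2)}[b,\infty)$, a vertical ray in $S_j\cap S_{j+1}$. By part (ii), on the half-plane $(-1)^j\operatorname{Im}s<0$ we have
$$D_j(s):=\Lambda_j(s)-\Lambda_{j+1}(s)=\int_{\ell_j}(\psi_j-\psi_{j+1})\,e^{-st}dt+\text{(entire function)}.\tag{6}$$
By (F3), $\psi_j-\psi_{j+1}=O(e^{-(2\pi-\eta)|t|})$ on $\ell_j$ for every $\eta>0$. So $D_j$ extends to the half-plane $(-1)^j\operatorname{Im}s<2\pi$, which contains the disc $|s|<2\pi$.

Follow $\Lambda_{2m}$ clockwise along the unit circle. In the lower half-plane it equals $\Lambda_{2m+1}+D_{2m}$, which continues across the negative axis. In the upper half-plane this equals $\Lambda_{2m+2}+D_{2m+1}+D_{2m}$, which continues across the positive axis.

By (5), $\Theta_0/s-\Lambda_0$ extends to a single-valued function on $0<|s|<2\pi$. By induction in both directions, so does $\Theta_m/s-\Lambda_{2m}$ for every $m$, and
$$\frac{\Theta_{m+1}-\Theta_m}{s}=\Lambda_{2m+2}-\Lambda_{2m}+D_{2m}+D_{2m+1}\qquad(\operatorname{Re}s>0,\ |s|<2\pi).\tag{7}$$

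Use (7) as it stands if $\varepsilon=1$, and with $m-1$ in place of $m$ if $\varepsilon=-1$. Three of its four terms are holomorphic on $\varepsilon\operatorname{Im}s>0$, and the fourth is given by (6). In both cases, on the quarter-disc where $\varepsilon\operatorname{Im}s>0$, we get
$$U(s)=\int_\ell(\psi_{2m+\varepsilon}-\psi_{2m})\,e^{-st}dt+\text{(function holomorphic on }\varepsilon\operatorname{Im}s>0),\tag{8}$$
where $\ell=e^{i\pi(2m+\varepsilon/2)}[b,\infty)$.

**Step 2: isolating one frequency.** Let $\nu$ run over $2\pi i\varepsilon,4\pi i\varepsilon,\dots,\omega$. By (F3), on $\ell$ we have
$$\psi_{2m+\varepsilon}-\psi_{2m}=\sum_\nu A_{m,\nu}e^{\nu\psi_{2m}}+O\big(e^{-(|\omega|+2\pi-\eta)|t|}\big)$$
for every $\eta>0$. The remainder contributes to (8) a function holomorphic on $\varepsilon\operatorname{Im}s<|\omega|+2\pi$.

The function $h_\nu(\tau)=\exp\big(\nu\psi_{2m}(e^{2\pi im}\tau)-\nu\tau\big)$ satisfies the hypothesis of the Lemma, by (F1), and $G_\nu(s)=Lh_\nu(s-\nu)$. By part (ii), the term with index $\nu$ contributes $A_{m,\nu}G_\nu$ plus an entire function. Hence $U-\sum_\nu A_{m,\nu}G_\nu$ extends holomorphically to $0<\varepsilon\operatorname{Im}s<|\omega|+2\pi$.

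By part (i), $G_\nu$ is holomorphic off the ray $\nu+\mathbb R_{\le0}$. For $\nu\ne\omega$, that ray misses the strip $|\operatorname{Im}(s-\omega)|<2\pi$. This proves (a).

**Step 3: reading the coefficient.** The holomorphic function in (a) contributes nothing to the integral over $\Gamma_\omega$. Apply part (iii) of the Lemma to $h_\omega$. By part (i), the two edges of $H$ contribute $O(e^{-\tau})$, so
$$\frac1{2\pi i}\int_{\Gamma_\omega}G_\omega(s)e^{s\tau}ds=e^{\omega\psi_{2m}(e^{2\pi im}\tau)}+O(e^{-\tau}).$$
We have $\psi_{2m}-P\to0$. Since $\omega$ is imaginary, we also have $|e^{-\omega P(e^{2\pi im}\tau)}|=e^{o(\tau)}$. This proves (b).

In case (c), $h_\omega(\tau)\sim e^{\omega c_0-2\pi im\beta}\tau^{-\beta}$ as $\tau\to+\infty$. The substitution $\tau=v/u$ and dominated convergence give, as $u\downarrow0$,
$$(-1)^qu^{q+1-\beta}G_\omega^{(q)}(\omega+u)=u^{q+1-\beta}\int_b^\infty\tau^qh_\omega(\tau)e^{-u\tau}d\tau\longrightarrow\Gamma(q+1-\beta)\,e^{\omega c_0-2\pi im\beta}.$$
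The holomorphic function in (a) contributes $0$ to the limit, because $u^{q+1-\beta}\to0$. ∎

**Remark.** As observed in [KMRR], their *fractal theta function* is the dynamic theta function of the orbit $\chi(x_n)$ of $\chi\circ f\circ\chi^{-1}$, where $\chi(x)=x+\cdots$ satisfies $a\chi(x)^{k+1}=f(x)-x$. So Theorems 1 and 2 apply to it as well.

## Appendix: the classical facts (F1)–(F3)

We include the standard proof, to show that these facts require no summability theory.

**Construction.** The difference $F(t)-t=1+O(t^{-1/k})$ is a convergent power series in $t^{-1/k}$. So are
$$F(t)^{l/k}-t^{l/k}=\tfrac lk\,t^{-(k-l)/k}+\cdots\quad(1\le l<k),\qquad\log F(t)-\log t=t^{-1}+\cdots.$$
We can therefore choose $c_{k-1},\dots,c_1,\rho$ successively so that
$$w:=P\circ F-P-1=O(|t|^{-1-1/k}).$$

Take $R$ so large that this estimate and the bounds $|F^{\pm1}(t)-t\mp1|\le\frac12$ hold for $|t|\ge R/2$. Let $j$ be even. Then $F(S_j)\subset S_j$. For $t\in S_j$ and $n\ge1$, the vector $F^n(t)-t$ has length at least $n/2$ and argument in $[-\pi/6,\pi/6]$. Its angle with $t$ is at most $11\pi/12$, so $|F^n(t)|\ge\kappa(|t|+n)$ for an absolute constant $\kappa>0$. For $j$ odd, the same invariance and lower bound hold for $F^{-1}$. Hence
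$$\psi_j=P+\sum_{n\ge0}w\circ F^n\quad(j\text{ even}),\qquad\psi_j=P-\sum_{n\ge1}w\circ F^{-n}\quad(j\text{ odd})$$
converge and satisfy (F1).

**Inverses.** After increasing $R$, Cauchy's estimate gives $|\psi_j'-1|\le\frac12$ on $S_j$. Two distinct points of $S_j$ are joined in $S_j$ by a path shorter than twice their distance, so $\psi_j$ is injective. For large $z$ with $|\arg z|\le2\pi/3$, Rouché's theorem on the disc $|t-z|\le|z|/10$ shows that $z\in\psi_{2m}(S_{2m})$. Then $\psi_{2m}^{-1}(z)=z+o(z)$, by (F1). This proves (F2).

**Transitions.** For large $z$ with $|\arg z-\varepsilon\pi/2|<\pi/6$, the function $\psi_{2m+\varepsilon}\circ\psi_{2m}^{-1}(z)-z$ is defined. By (F1), it is $1$-periodic and tends to $0$. So it is a convergent power series in $e^{2\pi i\varepsilon z}$ without constant term. This proves (F3). ∎
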